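# Guarded recursion with extensional equality, decidable type checking and canonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a dependent type theory with guarded recursion, clock quantification, universes and Martin-Löf identity types. In it, fixed points provably unfold, functions and delayed data are extensional, and bisimilar streams are equal. We prove normalization, decidability of type checking, and canonicity. To our knowledge, no guarded type theory with these equality principles has previously been proved to have both decidable type checking and canonicity. We also show that equality reflection and unrestricted unfolding of fixed points can be eliminated by translation into such a theory.

## 1. Introduction

Guarded recursion uses a modality ▷ ("later") and a fixed-point operator of type (▷A → A) → A [13]. Quantification over clocks then gives coinductive types [3]. Clouston, Bizjak, Grathwohl and Birkedal [8] developed a simply typed calculus for guarded and coinductive types, with a separate program logic. They posed the challenge of finding a dependent type theory that contains such proofs and has decidable type checking [8, §5.2].

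Such a theory should have three properties.

- **(E)** Its identity types prove the equations needed in guarded reasoning, in particular the unfolding of fixed points and extensionality for ▷.
- **(D)** Type checking is decidable.
- **(C)** Canonicity: every closed natural number computes to a numeral, even if its definition uses those equations.

**Previous results.**

- Guarded dependent type theory [6] has (E), and guarded computational type theory [17] has (E) and (C). Both are extensional theories and give up (D).
- Bahr, Grathwohl and Møgelberg [4] proved strong normalization, decidable conversion and canonicity for clocked type theory. These results concern a core without identity types; see the introduction of [12].
- Guarded cubical type theory [5] and clocked cubical type theory [11] were designed to have all three properties. We know of no proof of (D) or (C) for them.
- Gratzer and Birkedal [10] showed that unrestricted definitional unfolding obstructs (D). They obtained (D) and (C) for two different theories.
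- Gratzer's Gatsby [9] is designed not to preclude normalization or canonicity. We know of no proof that it has them.

**Results.** Section 2 defines a theory T(𝒜), parametrized by a family 𝒜 of equational axioms. The standard family 𝒜₀ includes fixed-point unfolding, tick irrelevance, clock irrelevance for small types, uniqueness of identity proofs, and extensionality for Π, ∀ and ▷.

**Theorem A.** Let 𝒜 ⊇ 𝒜₀ be any computably indexed family of closed identity types. In T(𝒜):

1. Reduction is confluent and preserves types.
2. Every well-typed term, in every context, has a normal form.
3. Conversion of well-typed terms and type checking are decidable.
4. Suppose the axioms are valid in the model of Section 5, as those of 𝒜₀ are. Then, in a context consisting of clocks, every term of type N reduces to a numeral, and Id(N,0,S0) is uninhabited.

In particular, T(𝒜₀) has (E), (D) and (C).

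**Theorem B.** There is a family 𝒜₁, satisfying all the hypotheses of Theorem A, with the following property. Every typing derivable with equality reflection and unrestricted unfolding (Section 6) becomes derivable in T(𝒜₁) after inserting casts.

**Method.** We combine the ticks of [4] with the casts of observational type theory [2, 15]. As in that work, canonicity follows from normalization and a separate consistency argument. The direct combination, however, does not normalize (Section 2.5). We need a forcing operation that binds its clock, as in [12, 11], and casts that compare clocks. Identifying two clocks can then restart a stuck computation, and forcing does not commute with such identifications. Lemma 7 overcomes both problems. It adapts the stabilized neutral terms of Sterling and Angiuli [16] to step-indexing.

**Limits.** The theory is not univalent, and we do not settle the conjectures about the cubical systems. We prove normalization, not strong normalization.

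## 2. The theory

### 2.1 Terms

There are three sorts of variables: term variables x, y, z, …; clocks κ, c, d, e; and ticks α, β. Terms are taken up to renaming of bound variables.

```
type formers   Uᵢ (i ∈ ℕ)   N   Id(A,a,b)   Πx:A.B   Σx:A.B   ∀κ.A   ▷^κ α.A
abstractions   λx.t   Λκ.t   λα.t
constructors   dfix t   com t   (a,b)   0   S t   refl   ⋆
other terms    x   t u   t[κ]   t[α]   force(κ.t; κ′)   t.1   t.2
               rec(a, xy.s, n)   J(yz.C, a, b, u, p)   cast(A,B,t)   •   t[∘]
```

Terms in the first three lines are *canonical*. The former ▷^κ α.A binds α, and we write ▷^κ A if α does not occur in A. The term force(κ.t; κ′) binds κ in t. The inert term • and the inert tick ∘ have no typing rules and are used only in Section 4.

A *scope* Θ is a list of distinct variables. Tm(Θ) is the set of terms over Θ. Binders extend the scope on the right, and there is one restriction:

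> t[α] ∈ Tm(Θ,α,Θ′) if and only if t ∈ Tm(Θ).

A *substitution* is a composite of the following elementary operations, written on the right:

- weakening, renaming, and exchange of adjacent clocks;
- {u/x} and {κ′/κ}, where u and κ′ belong to the scope preceding the replaced variable;
- {∘/α};
- the *forcing substitution* {◇κ/α} : Tm(Θ,κ,α,Θ′) → Tm(Θ,κ,Θ′).

The forcing substitution replaces every subterm u[α] by force(κ.u; κ). The new binder deliberately captures the occurrences of κ in u.

### 2.2 Computation

Reduction → is the closure of the following rules under all term formers. Here θ is a tick variable or ∘.

```
(λx.t) u → t{u/x}      (Λκ.t)[κ′] → t{κ′/κ}      (λα.t)[θ] → t{θ/α}
(a,b).1 → a            (a,b).2 → b
rec(a,xy.s,0) → a      rec(a,xy.s,S n) → s{n/x}{rec(a,xy.s,n)/y}

force(κ. λα.t; κ′)    → t{◇κ/α}{κ′/κ}
force(κ. dfix f; κ′)  → (f (dfix f)){κ′/κ}
force(κ. com t; κ′)   → Λc. force(κ. t[c]; κ′)

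J(yz.C,a,b,u,refl)    → u
J(yz.C,a,b,u,⋆)       → cast(C{a/y}{refl/z}, C{b/y}{⋆/z}, u)

cast(N,N,t) → t        cast(Uᵢ,Uᵢ,t) → t
cast(Id(A,a,b), Id(A′,a′,b′), p) → ⋆            if p is refl or ⋆
cast(Πx:A.B, Πx:A′.B′, t) → λy. cast(B{a/x}, B′{y/x}, t a)
                                                where a = cast(A′,A,y)
cast(Σx:A.B, Σx:A′.B′, t) → (a, cast(B{t.1/x}, B′{a/x}, t.2))
                                                where a = cast(A,A′,t.1)
cast(∀κ.A, ∀κ.A′, t)       → Λκ. cast(A, A′, t[κ])
cast(▷^κ α.A, ▷^κ α.A′, t) → λα. cast(A, A′, t[α])
```

The last rule requires the same clock on both sides.

The relation →η contracts λx.t x, Λκ.t[κ] and λα.t[α] to t when the bound variable is not free in t. We write ≃ for the equivalence generated by →. *Conversion* ≡ is the equivalence generated by → and →η.

### 2.3 Typing

Well-formed contexts are built from the empty context by adding x:A for a type A, a clock κ, or a tick α:κ on a declared clock. "A type" means A : Uᵢ for some i. We omit the ambient context, except in (tick) and (ax). Rules with no premise in the ambient context require it to be well formed, and free clocks must be declared.

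```
(var)   x : A   if x:A is in the context
(conv)  t : A;  B type;  A ≡ B                  ⟹  t : B
(cum)   A : Uᵢ                                  ⟹  A : Uᵢ₊₁

(form)  Uᵢ : Uᵢ₊₁        N : U₀
        A : Uᵢ;  x:A ⊢ B : Uᵢ                   ⟹  Πx:A.B : Uᵢ   (likewise Σ)
        κ ⊢ A : Uᵢ                              ⟹  ∀κ.A : Uᵢ
        α:κ ⊢ A : Uᵢ                            ⟹  ▷^κ α.A : Uᵢ
        A : Uᵢ;  a : A;  b : A                  ⟹  Id(A,a,b) : Uᵢ

(abs)   A type;  x:A ⊢ t : B                    ⟹  λx.t : Πx:A.B
        κ ⊢ t : A                               ⟹  Λκ.t : ∀κ.A
        α:κ ⊢ t : A                             ⟹  λα.t : ▷^κ α.A
(app)   t : Πx:A.B;  a : A                      ⟹  t a : B{a/x}
        t : ∀κ.A                                ⟹  t[κ′] : A{κ′/κ}
(tick)  Γ ⊢ t : ▷^κ α.A                         ⟹  Γ,β:κ,Γ′ ⊢ t[β] : A{β/α}
(force) κ ⊢ t : ▷^κ α.A                         ⟹  force(κ.t;κ′) : A{◇κ/α}{κ′/κ}
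(dfix)  A type;  f : ▷^κ A → A                  ⟹  dfix f : ▷^κ A
(com)   e ⊢ A type;  t : ∀e.▷^κ A               ⟹  com t : ▷^κ ∀e.A

(pair)  A type;  x:A ⊢ B type;  a : A;  b : B{a/x}  ⟹  (a,b) : Σx:A.B
(proj)  t : Σx:A.B                              ⟹  t.1 : A,   t.2 : B{t.1/x}
(nat)   0 : N            n : N  ⟹  S n : N
(rec)   x:N ⊢ C type;  a : C{0/x};  x:N, y:C ⊢ s : C{Sx/x};  n : N
                                                ⟹  rec(a,xy.s,n) : C{n/x}

(refl)  a : A                                   ⟹  refl : Id(A,a,a)
(J)     A type;  a : A;  b : A;  y:A, z:Id(A,a,y) ⊢ C type;
        u : C{a/y}{refl/z};  p : Id(A,a,b)      ⟹  J(yz.C,a,b,u,p) : C{b/y}{p/z}
(cast)  A : Uᵢ;  B : Uᵢ;  p : Id(Uᵢ,A,B);  t : A  ⟹  cast(A,B,t) : B
(hide)  p : Id(A,a,b)                           ⟹  ⋆ : Id(A,a,b)
(ax)    E ∈ 𝒜;  · ⊢ E type                      ⟹  Γ ⊢ ⋆ : E
```

Having both refl and an opaque proof ⋆ lets J keep its usual computation rule; compare [15]. The delayed fixed point dfix comes from [5]. The operation com supplies the commutation of ∀ with ▷ from [3].

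Terms omit annotations and the proofs used in (cast) and (hide). A user writes a *source term*, which retains them. Formally, take a derivation and delete the context-formation premises and the (conv) steps, including their premises "B type". At each remaining node keep only the rule's name and its variable, level and axiom-name parameters. Thus a source abstraction carries its domain and a source cast carries its proof, but no evidence for conversions is kept.

*Type checking* asks whether a source term comes from a derivation with a given context and type, themselves given by source terms. The family 𝒜 is *computably indexed* if one can recognize the names of axioms and compute an axiom from its name.

### 2.4 Axioms

We write a = b for Id(A,a,b) when A is clear. An equation Γ ⊢ a = b of type A denotes the closed type Id(ΠΓ.A, λΓ.a, λΓ.b). Here ΠΓ binds the variables of Γ with Π, ∀ or ▷ as appropriate, and λΓ uses the corresponding abstractions.

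A well-formed axiom of this form yields a closed term of type ΠΓ.Id(A,a,b). Indeed, apply J to it with motive ΠΓ.Id(A,a,yΓ), where yΓ is y applied to the variables of Γ in order.

The family 𝒜₀ consists of the following equations, at every level i. Each context implicitly begins with whichever of these variables it needs:

κ; A, A′ : Uᵢ; B : A → Uᵢ; B′ : A′ → Uᵢ; C, C′ : ∀c.Uᵢ; D, D′ : ▷^κ Uᵢ.

1. **Unfolding.** f : ▷^κ A → A ⊢ dfix f = λα.f (dfix f).
2. **Tick irrelevance.**
   - x : ▷^κ A, α:κ, β:κ ⊢ x[α] = x[β].
   - x : ∀c.▷^c C[c], α:κ ⊢ x[κ][α] = force(c.x[c]; κ).
3. **Commutation.**
   - x : ∀c.▷^κ C[c] ⊢ Λc.λα.(com x)[α][c] = x.
   - y : ▷^κ ∀c.C[c] ⊢ com(Λc.λα.y[α][c]) = y.
4. **Trivial casts and pairs.** x:A ⊢ cast(A,A,x) = x, and z : Σx:A.B x ⊢ (z.1,z.2) = z.
5. **Uniqueness of proofs.** a, b : A, p, q : Id(A,a,b) ⊢ p = q.
6. **Extensionality.**
   - f, g : Πx:A.B x, h : Πx:A.(f x = g x) ⊢ f = g.
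   - f, g : ∀c.C[c], h : ∀c.(f[c] = g[c]) ⊢ f = g.
   - f, g : ▷^κ α.D[α], h : ▷^κ α.(f[α] = g[α]) ⊢ f = g.
7. **Clock irrelevance**, at level 0 only. A : U₀, x : ∀e.A, c, d ⊢ x[c] = x[d].
8. **Injectivity**, with all equations in Uᵢ.
   - For p : (Πx:A.B x) = (Πx:A′.B′ x), both p ⊢ A′ = A and p, x:A′ ⊢ B(cast(A′,A,x)) = B′ x.
   - For p : (Σx:A.B x) = (Σx:A′.B′ x), both p ⊢ A = A′ and p, x:A ⊢ B x = B′(cast(A,A′,x)).
   - p : (∀c.C[c]) = (∀c.C′[c]), c ⊢ C[c] = C′[c].
   - p : (▷^κ α.D[α]) = (▷^κ α.D′[α]), α:κ ⊢ D[α] = D′[α].

These equations are well formed. In the Π and Σ cases of axiom 8, the first equation justifies the cast in the second.

### 2.5 Two examples

**Bisimilar streams are equal.** Put F^κ = λX. N × ▷^κ α.X[α] and G^κ = F^κ(dfix F^κ) : U₀. Axiom 1 gives G^κ = N × ▷^κ G^κ. Casting along this equation gives a map out, which is injective by J and axiom 4. In a context containing a clock κ₀, define

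- Str = ∀κ.G^κ,
- hd s = (out(s[κ₀])).1,
- tl s = Λκ.force(c.(out(s[c])).2; κ).

Let R be a bisimulation for hd and tl. Fix κ and let P be the type Πs,s′. R s s′ → s[κ] = s′[κ]. By guarded recursion, in proving P we may assume h : ▷^κ P.

Given R s s′, the first components of out(s[κ]) and out(s′[κ]) agree by axiom 7. For α:κ, axiom 2 and h[α] give

(out(s[κ])).2[α] = (tl s)[κ] = (tl s′)[κ] = (out(s′[κ])).2[α].

Axioms 6 and 4 now give P, and axiom 6 gives s = s′. By Theorem A, transporting along this proof never blocks the evaluation of a closed natural number.

**Why force binds its clock.** The rule of [4] eliminates t : ▷^κ A, for a fresh κ, by the term t{κ′/κ}[◇]. It has the reduction (dfix f)[◇] → f (dfix f). Suppose we used that rule, and work in the context

c, p : ∀κ.Id(U₀, ▷^c N, ▷^κ N).

Casting from c to a fresh κ and then taking κ′ = c gives

g = λx. S(cast(▷^c N, ▷^c N, x)[◇]) : ▷^c N → N.

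Then g (dfix g) reduces to S(g (dfix g)) and has no normal form. In our theory the corresponding subterm is force(κ.cast(▷^c N, ▷^κ N, x); c). It is stuck, because the bound clock κ differs from c.

## 3. Confluence and subject reduction

**Lemma 1.** Let F be a substitution.

(a) If x, κ, α are bound to the right of the variables on which F acts, then

- t{u/x}F = (tF){uF/x},
- t{κ′/κ}F = (tF){κ′F/κ},
- t{∘/α}F = (tF){∘/α},
- t{◇κ/α}F = (tF){◇κ/α}.

(b) F maps root reduction steps to root reduction steps. It preserves →, →η, ≃ and ≡.

*Proof.* We may assume that F is elementary.

(a) Use induction on t. Substitutions commute with all term formers, except at a subterm s[β] whose tick is being forced. If F forces β, the scope restriction implies that s contains none of x, κ, α, so both sides equal (s[β])F. If β = α is forced by {◇κ/α}, both sides equal force(κ.sF; κ).

(b) By (a), the image of a rule instance is an instance of the same rule, with one exception: F = {◇κ/β} and the redex is (λα.t)[β]. Here t does not contain β. The image is force(κ.λα.t; κ), which reduces to t{◇κ/α} = t{β/α}F. The remaining claims follow by induction on the surrounding term, since substitution preserves the freshness conditions of η-redexes. ∎

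**Lemma 2.** Both → and → ∪ →η are confluent.

*Proof.* We use Takahashi's method [19]. Let ⇒ be parallel reduction: it is reflexive, it is compatible with all formers, and it may contract a redex after reducing the subterms matched by metavariables.

Induction using Lemma 1 shows that t ⇒ t′ implies tF ⇒ t′F. If also u ⇒ u′, then t{u/x} ⇒ t′{u′/x}. Each right-hand side is therefore monotone for ⇒ in its metavariables.

Each left-hand side is a noncanonical former applied to metavariables and canonical patterns. No two overlap, and no term metavariable is repeated. Only a clock or a level is repeated, and these do not reduce. Hence a redex remains a redex of the same rule under parallel reduction of its arguments.

Let t⁺ be the result of contracting all redexes present in t. Induction on t now shows that t ⇒ t′ implies t′ ⇒ t⁺. So → is confluent.

Two η-steps from one term can be joined by at most one η-step on each side, so →η is confluent. Next suppose t → t₁ and t →η t₂. The redexes overlap only in the following terms, where both steps give the same result:

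- (λx.s x) u and λx.(λy.s) x, and their clock and tick analogues;
- force(κ.λα.s[α]; κ′).

Otherwise, contracting the residuals of the η-redex in t₁ gives the same term as contracting the surviving redex in t₂. Since t₂ needs at most one step, the two reflexive-transitive closures commute. The union of two commuting confluent relations is confluent. ∎

In particular, convertible type formers have the same head, the same level or clock, and convertible components. We call this *injectivity of conversion*.

**Lemma 3.**

(a) Derivability is preserved by weakening, by {u/x} for u of the declared type, by {κ′/κ}, and by {◇κ/α} on a context Γ,κ,α:κ,Γ′. It is also preserved when a declared type is replaced by a convertible type.

(b) (Inversion.) In a derivation of t : B, the last rule other than (conv) and (cum) concludes t : A, where either A ≡ B, or A ≡ Uᵢ and B ≡ Uⱼ with i ≤ j.

(c) If Γ ⊢ t : A, then Γ is well formed and A is a type in Γ.

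*Proof.* (a) Use induction on derivations, treating weakening first. Lemma 1 handles (conv) and the substitutions in conclusions. The only nonstandard rule is (tick), with conclusion s[β].

If β precedes the affected variable, the typing premise is unchanged. If β follows it, use the induction hypothesis. There remains {◇κ/α} with β = α, where the premise is Γ,κ ⊢ s : ▷^κ α.B. Rename κ to a fresh c, weaken to Γ,κ,Γ′{◇κ/α},c, and apply (force) with κ′ = κ. This gives force(κ.s; κ) : B{◇κ/α}, as required.

(b) Use induction on the final sequence of (conv) and (cum) steps, with injectivity of conversion.

(c) Use induction on the derivation. For eliminations, invert the formation of the principal type by (b) and substitute by (a). ∎

**Lemma 4.** If Γ ⊢ t : A and t → t′, then Γ ⊢ t′ : A.

*Proof.* Use induction on the derivation. A step inside a subterm is handled by the induction hypothesis, context conversion and (conv). For a root step, invert the typing of the canonical arguments and use injectivity of conversion.

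- The rules for application, projection, rec and force(κ.λα.t; κ′) follow from Lemma 3(a).
- For force(κ.dfix f; κ′), we have Γ,κ ⊢ f : ▷^κ B → B, and the type of the redex converts to B{κ′/κ}. The contractum has this type.
- For force(κ.com t; κ′), we have Γ,κ ⊢ t : ∀c.▷^κ B. Weakening gives Γ,c,κ ⊢ t[c] : ▷^κ B. Apply (force) and abstract c.
- For J on refl, inversion gives a ≡ b.
- For J on ⋆, another use of J proves C{a/y}{refl/z} = C{b/y}{⋆/z}. This justifies the cast.
- Casts at N and Uᵢ do not change the type. For a cast between identity types, apply (hide) to the redex itself.
- For casts at Π, Σ, ∀ and ▷, instantiate axiom 8 with the abstracted components and the proof in the premise of (cast). This justifies each cast in the contractum. For ▷, all these arguments are typed in Γ, so the instance may be applied to α in Γ,α:κ. ∎

This proves Theorem A(1).

## 4. Normalization and decidability

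### 4.1 Normal forms

The following positions are *inspected*:

- the position of t in t u, t[κ], t[θ], force(κ.t; κ′), t.1, t.2, rec(…,t) and J(…,t);
- the first two arguments of a cast;
- the third argument of a cast whose first two arguments are identity types.

A term is *normal* if it has no →-redex and no abstraction in an inspected position. It is *neutral* if it is normal and not canonical. A *normal form* of t is a normal term to which t reduces. By confluence it is unique, and it is shared by all terms ≃ t.

**Lemma 5.**

(a) If t{•/x} or t{∘/α} has a normal form, so does t.

(b) Conversion is decidable on terms that have normal forms. No neutral term is convertible with a type former.

*Proof.* (a) These substitutions neither create nor destroy redex patterns or abstractions. By Lemma 1, every reduction of the instance is therefore the instance of a reduction of t.

(b) In a normal term, an η-step replaces an abstraction at an uninspected position. Every inspected position keeps its outermost former. So the result is normal, and a neutral term stays neutral. With Lemma 2, this gives the second claim.

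For the first, find the normal forms by breadth-first search, and then contract η-redexes until none remain. The results are irreducible for → ∪ →η. By Lemma 2 they are convertible exactly when they are equal. ∎

### 4.2 The model

A *world* w is a finite set of clocks, each with a *budget* w(c) ∈ ℕ. A *morphism* σ : w → v is a function on clocks with v(cσ) ≤ w(c). This is the category of [7]; see also [17]. Morphisms act as substitutions Tm(w) → Tm(v).

If w(c) > 0, let w−c be w with the budget of c lowered by one. The identity function is a morphism w → w−c. We write w+(d↦n) for the extension of w by a fresh clock d with budget n.

Let 𝒩 be the least family of sets closed under this rule: t ∈ 𝒩(w) if, for every σ : w → v, the term tσ has a normal form that is neutral, is 0, or is S m with m ∈ 𝒩(v).

Following Allen [1], we define relations w ⊩ᵢ A ↘ X for i ≤ ω, by recursion on i. Each is the least relation closed under this rule:

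> If, for every σ : w → v, the term Aσ has a *local set* X(σ) at v, then w ⊩ᵢ A ↘ {t ∈ Tm(w) : tσ ∈ X(σ) for all σ}.

A term has a local set at v, at level i, if it has a normal form in the table below and the premises of that row hold at level i. The local set consists of the terms t ∈ Tm(v) that have a normal form t₀ and satisfy the last column.

| Normal form | Premises | Condition on t |
|---|---|---|
| neutral | none | none |
| Uⱼ, j < i | none | t has a local set at v at level j |
| N | none | t₀ is neutral, 0, or S m with m ∈ 𝒩(v) |
| Id(B,a,b) | none | t₀ is neutral or ⋆; or t₀ is refl and a ≡ b |
| Πx:B.C | v ⊩ B ↘ Y, and v ⊩ C{a/x} ↘ Z(a) for all a ∈ Y | t a ∈ Z(a) for all a ∈ Y |
| Σx:B.C | as for Π | t.1 ∈ Y and t.2 ∈ Z(t.1) |
| ∀κ.B | v ⊩ B{c/κ} ↘ Z(c) for all c in v | t[c] ∈ Z(c) for all c in v |
| ▷^c α.B | v ⊩ B{∘/α} ↘ Y; if v(c) > 0, also v−c ⊩ B{◇c/α} ↘ Z | t[∘] ∈ Y; if v(c) > 0, also force(c.t; c) ∈ Z |

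The relation being defined occurs only positively, so the least relation exists. The types in the premises, for all σ, are the *components* of A. Induction on a derivation provides the induction hypothesis for every component.

**Lemma 6.**

(a) ⊩ᵢ is contained in ⊩ⱼ for i ≤ j.

(b) If w ⊩ A ↘ X and w ⊩ B ↘ Y, at any levels, and A ≡ B, then X = Y.

(c) The judgement is invariant under ≃ in A, and X is closed under ≃.

(d) If w ⊩ᵢ A ↘ X and σ : w → v, then v ⊩ᵢ Aσ ↘ X′ for some X′ ⊇ Xσ.

*Proof.* Part (a) is an immediate induction. Part (d) follows by composing morphisms.

For (b), use induction on the first derivation. For each σ, the normal forms of Aσ and Bσ are convertible. By Lemma 5(b) and injectivity of conversion, they lie in the same row and have convertible components. The induction hypothesis identifies the sets in the premises, and the condition a ≡ b is invariant under conversion.

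For (c), the rows depend only on the normal form of A. Closure of X follows by induction, using (b) in the Σ row. ∎

We write w ⊩ A if A has such a set at level ω, and w ⊩ t ∈ A if moreover t belongs to it. Thus w ⊩ A ∈ Uᵢ says that A has a set at level i, and w ⊩ n ∈ N says that n ∈ 𝒩(w). By (c), we may apply a row to an unnormalized type former, provided that it has a normal form.

### 4.3 Neutral terms and casts

Neutrality is not preserved by morphisms. For example, cast(▷^c N, ▷^d N, •) reduces once c and d are identified. We use the following notion instead.

Given w ⊩ A, call t ∈ Tm(w) *safe for A* if, for every σ : w → v, either tσ has a neutral normal form or v ⊩ tσ ∈ Aσ.

**Lemma 7.** If t is safe for A, then w ⊩ t ∈ A.

*Proof.* Use induction on w ⊩ A. Fix σ : w → v. We must show that s = tσ lies in the local set of Aσ. This is clear if v ⊩ s ∈ Aσ, so assume that s has a neutral normal form. The conditions in the first four rows then hold.

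For the other rows, note that s is safe for Aσ. By the induction hypothesis, it suffices to show that each required elimination of s is safe for its component.

The eliminations s a, s.1, s.2, s[c] and s[∘] commute with every morphism τ out of v. If sτ has a neutral normal form, so does its elimination; for s a we use that aτ has a normal form. If sτ is a member of Aστ, its elimination is a member of the component. These eliminations are therefore safe. For Σ, treat s.1 before s.2.

It remains to treat force(c.s; c), where Aσ has normal form ▷^c α.B and v(c) > 0. Let τ : v−c → v′. We factor τ so that c stays separate from the other clocks until it has been forced. Choose d fresh and put v″ = v′+(d↦v(c)). Define:

- τ′ : v → v″, sending c to d and agreeing with τ elsewhere;
- ρ : v″−d → v′, sending d to cτ and fixing the other clocks.

The map ρ is a morphism because v′(cτ) ≤ v(c)−1. By the definition of the substitutions,

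force(c.s; c)τ = force(d.sτ′; cτ) = force(d.sτ′; d)ρ,

B{◇c/α}τ = (Bτ′){◇d/α}ρ.

If sτ′ has a neutral normal form, so does force(d.sτ′; cτ). Otherwise safety gives v″ ⊩ sτ′ ∈ Aστ′. The ▷ row then gives

v″−d ⊩ force(d.sτ′; d) ∈ (Bτ′){◇d/α},

and we apply Lemma 6(d) along ρ. Thus force(c.s; c) is safe for B{◇c/α}. ∎

In particular, w ⊩ • ∈ A whenever w ⊩ A.

This has a useful consequence. When we verify a row for an abstraction or a binding type former at all future worlds, its body automatically has a normal form. To see this, instantiate the bound variable by •, by ∘, or by a fresh clock in an extended world, and use Lemma 5(a). We use this fact without further comment.

**Lemma 8.** Let w ⊩ A and w ⊩ B. Then cast(A,B,–) sends members of A at w to members of B, and cast(B,A,–) sends members of B to members of A.

*Proof.* Prove both claims together, for all B, by induction on w ⊩ A. By Lemma 7 it suffices to show that the cast is safe.

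Fix σ : w → v, apply it, and normalize the three arguments. By the table, no abstraction occupies an inspected position. The resulting cast is therefore neutral or a root redex. In the second case we show that its contractum is a member of the target type.

For N and Uᵢ, the source and target types are equal. For Id, the contractum is ⋆. In the remaining cases, apply an arbitrary τ : v → v′, which we suppress, and check the local condition at v′. Write t for the term being cast.

- **From Πx:C.D to Πx:C′.D′.** For a member a′ of C′, the induction hypothesis makes a = cast(C′,C,a′) a member of C. So t a is a member of D{a/x}. By the induction hypothesis again, its cast is a member of D′{a′/x}.
- **Σ.** Apply the induction hypothesis to the first projection and then to the second.
- **∀.** Apply the induction hypothesis at each clock of v′.
- **From ▷^c α.C to ▷^c α.C′.** The two eliminations of the contractum reduce to

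  cast(C{∘/α}, C′{∘/α}, t[∘]) and cast(C{◇c/α}, C′{◇c/α}, force(c.t; c)).

  The second is needed only if v′(c) > 0. Apply the induction hypothesis at v′ and v′−c respectively.

In each recursive cast, in either direction, one of the two types is a component of A up to ≃. So every use of the induction hypothesis is legitimate. ∎

### 4.4 The fundamental lemma

*Environments* for Γ at w are substitutions Tm(Γ) → Tm(w). They also act on terms with further variables on the right. They are generated as follows.

- The inclusion is an environment for the empty context at any world.
- If γ is an environment for Γ at w, and σ : w → v, then γσ is one at v.
- If γ is an environment for Γ at w, then:
  - γ{a/x} is one for Γ,x:A at w, when w ⊩ a ∈ Aγ;
  - γ{c/κ} is one for Γ,κ at w, when c is in w;
  - γ{∘/α} is one for Γ,α:κ at w;
  - γ{◇c/α} is one for Γ,α:κ at w−c, when c = κγ and w(c) > 0.

An environment for a nonempty context is thus one of the four extensions, followed by a morphism. Its restriction to a prefix of the context is again an environment; for the last extension this uses w → w−c.

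**Lemma 9.** If Γ ⊢ t : A and γ is an environment for Γ at w, then w ⊩ tγ ∈ Aγ.

*Proof.* Use induction on the derivation. By Lemma 1(a), γ commutes with the substitutions in the rules. Environments are closed under morphisms, so it is also enough to show, for every γ, that Aγ has a local set at w containing tγ.

*Structural rules.* For (var), restrict to the prefix ending in the variable and use Lemma 6(d). Rule (conv) is Lemma 6(b), and (cum) is Lemma 6(a).

*Formation, abstraction and pairing.* The induction hypotheses, at the extended environments, give exactly the premises of the relevant row. The eliminations in that row reduce to the corresponding instances of the body, or to the components of the pair. The rules for 0, S, refl and ⋆ follow directly from the table. In particular, (ax) needs only that the axiom is a type, which its premise provides.

*Application and projection.* The conclusions are the conditions in the rows.

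*(tick).* Restrict to Γ,β:κ. The environment is then γ₀{∘/β}σ or γ₀{◇c/β}σ, where c = κγ₀. It sends t[β] to ((tγ₀)[∘])σ or force(c.tγ₀; c)σ. Use the induction hypothesis at γ₀, the ▷ row, and Lemma 6(d).

*(force).* Let c = κ′γ and w′ = w+(d↦w(c)+1). Move γ to w′ and extend it to γ′ = γ{d/κ}. The induction hypothesis gives

w′−d ⊩ force(d.tγ′; d) ∈ (Aγ′){◇d/α}.

Now apply the morphism w′−d → w that sends d to c and fixes the other clocks.

*(dfix).* Use an inner induction on w(κγ), for all w and γ. Put c = κγ and g = fγ. The term (dfix g)[∘] has a neutral normal form under every morphism, so Lemma 7 makes it a member of Aγ.

Suppose w(c) > 0. The inner hypothesis gives w−c ⊩ dfix g ∈ ▷^c Aγ. Hence w−c ⊩ g (dfix g) ∈ Aγ, and this term is the contractum of force(c.dfix g; c).

*(com).* Put c = κγ. Again (com tγ)[∘] is covered by Lemma 7. If w(c) > 0, we must show that

w−c ⊩ Λe.force(c.(tγ)[e]; c) ∈ ∀e.Aγ.

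Take τ : w−c → v and a clock d in v, and put w′ = w+(e↦v(d)). The induction hypothesis and the ∀ and ▷ rows give w′−c ⊩ force(c.(tγ)[e]; c) ∈ Aγ. Apply the extension of τ that sends e to d.

*(rec).* We show, by induction on n ∈ 𝒩(w), that w ⊩ rec(aγ, xy.sγ, n) ∈ Cγ{n/x} for every environment γ at w. By Lemma 7 it suffices to check safety. Given σ, consider the normal form of nσ.

- If it is neutral, so is that of the recursor. The step body has a normal form by instantiation with •.
- If it is 0, use the premise for a.
- If it is S m, use the inner hypothesis for m and then the premise for s.

*(J).* Again check safety, by cases on the normal form of pγσ. If it is neutral, so is that of the J-term; the motive has a normal form by instantiation with •. If it is refl, then aγσ ≡ bγσ, and Lemma 6(b) applies to the contractum. If it is ⋆, use Lemma 8.

*(cast).* This is Lemma 8. ∎

**Proof of Theorem A(2).** Let Γ ⊢ t : A, and let w consist of the clocks of Γ with budget 0. Send term variables to •, ticks to ∘, and clocks to themselves. By Lemmas 9 and 7 and induction along Γ, this is an environment γ. So tγ has a normal form. By Lemma 5(a), so does t. ∎

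**Proof of Theorem A(3).** Conversion is decidable by Lemma 5(b). For type checking, note that a source term determines its underlying term. By recursion on the source term, we decide whether it has a type in a given well-formed context, compute one if it does, and show that this type is unique up to ≡. Uses of (cum) are explicit in source terms and do not affect uniqueness.

Process the premises of the root rule from left to right. The context of each is determined by the ambient context, the rule's parameters, and the subjects of earlier premises. Compute the type of the premise recursively. The rule may then impose one of two requirements.

- **The type must have a specified head.** Normalize it. The result is a type by Lemma 4, so by inversion it is a type former or is neutral. Lemma 5(b) and injectivity of conversion decide the requirement and determine the components up to ≡.
- **The type must equal a type already determined.** That type is well formed by Lemma 3, so conversion with it is decidable.

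Levels, clocks and axiom names are checked directly. If all tests succeed, the rule and (conv) give a derivation. Conversely, any derivation passes the tests, by uniqueness for its premises. Its conclusion type is convertible with the computed one by Lemma 1. Contexts are checked one declaration at a time. ∎

## 5. Canonicity

Section 4 did not use the truth of any axiom. We now show that, when the axioms are valid, no cast is stuck in a context of clocks. The model is a realizability model in the style of [1, 17], with injective type formers.

### 5.1 Erasure

Let 𝒟 be the untyped λ-calculus with pairs, modulo β, η, the projection rules and (t.1,t.2) = t. We use one fact about it: this theory is conservative over the pure βη-calculus [18]. In particular, tt = λxy.x and ff = λxy.y are distinct, and hence so are any two distinct variables.

Encode 0 as (tt,tt) and S t as (ff,t). Distinct numerals are then distinct in 𝒟. Using a fixed-point combinator Y, choose Rec with

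Rec a s 0 = a and Rec a s (S n) = s n (Rec a s n).

Encode each type former as a tuple, consisting of a numeral identifying the former (and its level) followed by the components. These codes are pairwise disjoint and injective in their components.

The *erasure* t° ∈ 𝒟 treats clocks as ordinary variables. It preserves variables, term and clock abstraction and application, pairs, projections, 0 and S. On the other terms it is given by:

```
(λα.t)° = (t[θ])° = (com t)° = cast(A,B,t)° = t°
force(κ.t; κ′)° = t°{κ′/κ}             (dfix f)° = Y f°
J(yz.C,a,b,u,p)° = u°                  refl° = ⋆° = •° = tt
rec(a,xy.s,n)° = Rec a° (λxy.s°) n°
Uᵢ° = Uᵢ       N° = N                  Id(A,a,b)° = Id(A°,a°,b°)
(Πx:A.B)° = Π(A°, λx.B°)               (Σx:A.B)° = Σ(A°, λx.B°)
(∀κ.A)° = ∀(λκ.A°)                     (▷^κ α.A)° = ▷(κ, A°)
```

**Lemma 10.** If t ≡ u, then t° = u°.

*Proof.* Erasure commutes with term and clock substitution. It is unchanged by tick substitutions, including forcing. Each reduction rule then erases to an equation of 𝒟. Casts at Π and ∀ use η, casts at Σ use surjective pairing, and forcing dfix uses Y f = f (Y f). ∎

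### 5.2 The model

At a world w we use the elements of 𝒟 represented by terms whose free variables are clocks of w. Define w ⊨ᵢ A ≈ A′ ↘ R, for i ≤ ω, inductively as before. It holds when, for every σ : w → v, the pair Aσ, A′σ has a *local relation* R(σ) at v, and

R = {(t,t′) : (tσ,t′σ) ∈ R(σ) for all σ}.

Local relations are given by the table. Premises are at level i, and at v unless stated otherwise.

| Pair of types | Premises | t and t′ are related when |
|---|---|---|
| Uⱼ, Uⱼ with j < i | none | v ⊨ⱼ t ≈ t′ ↘ Q for some Q |
| N, N | none | t and t′ are the same numeral |
| Id(B,a,b), Id(B′,a′,b′) | B ≈ B′ ↘ Q, a Q a′, b Q b′ | a Q b |
| Π(B,C), Π(B′,C′) | B ≈ B′ ↘ Q, and C a ≈ C′ a′ ↘ P(a,a′) whenever a Q a′ | (t a, t′ a′) ∈ P(a,a′) whenever a Q a′ |
| Σ(B,C), Σ(B′,C′) | as for Π | t.1 Q t′.1 and (t.2, t′.2) ∈ P(t.1, t′.1) |
| ∀(C), ∀(C′) | C c ≈ C′ c ↘ P(c) for all c in v | (t c, t′ c) ∈ P(c) for all c in v |
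| ▷(c,B), ▷(c,B′) with c in v | if v(c) > 0, then B ≈ B′ ↘ Q at v−c | v(c) = 0 or t Q t′ |

As before, the judgements are cumulative in i and preserved by morphisms.

**Lemma 11.** At each world and level, ≈ is a partial equivalence relation on types. The relation R is a partial equivalence relation. It depends only on the class of the type, and not on the level.

*Proof.* Use induction on i, and then on the derivation of A ≈ A′ ↘ R, to prove the following statement:

> R is symmetric and transitive. If one of A, A′ is related to a type A″, in either order, with relation R′, then R′ = R, and both A and A′ are related to A″ in both orders.

Fix σ. Disjointness and injectivity of codes put the two judgements in the same row, with matching components. Apply the induction hypothesis to the corresponding premises.

This settles N, ∀ and ▷ directly. The universe row uses the outer induction. In the Id row, Q is a partial equivalence relation, so replacing endpoints by related ones preserves both the premises and the condition.

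For Π and Σ, the induction hypothesis first identifies the domain relations. It then shows that, as a and a′ range over one class of Q, all the types C a and C′ a′ are related to one another with a single relation P. So C and C′ are interchangeable in the premises, and the local relation is symmetric and transitive.

Independence of the level follows from uniqueness at level ω. ∎

We write w ⊨ t ≈ t′ ∈ A when t and t′ are related by the relation of A at w.

**Definition.** A closed type E = Id(T,l,r) is *valid* if w ⊨ l° ≈ r° ∈ T° at every world w where E° ≈ E°.

*Related environments* (γ,γ′) for Γ at w are pairs of substitutions into 𝒟. They are generated from the empty pair by these operations:

- apply a morphism;
- extend at x:A by a, a′, where A°γ ≈ A°γ′ and a ≈ a′ ∈ A°γ;
- extend at a clock variable by the same clock on both sides;
- extend at α:κ by moving from w to w−κγ, provided that w(κγ) > 0.

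They restrict to prefixes, as in Section 4.4.

**Lemma 12.** Suppose all axioms are valid. If Γ ⊢ t : A and (γ,γ′) are related at w, then w ⊨ A°γ ≈ A°γ′ and w ⊨ t°γ ≈ t°γ′ ∈ A°γ.

*Proof.* Use induction on the derivation. We omit the sign °. As in Lemma 9, it suffices to check the local conditions for all environments.

Rule (var) follows by restriction, (conv) by Lemma 10, and (cum) by cumulativity. Formation, abstraction, application, pairing, projection, (nat), (refl) and (hide) follow from the rows and Lemma 11. Rule (rec) follows by induction on the numeral. For (ax), the premise gives E ≈ E, and validity applies. The remaining cases are these.

*(tick).* After restriction, the environments arise from a pair at some w₀, by moving to w₀−c and applying a morphism. Use the induction hypothesis at w₀ and the ▷ row.

*(force).* Put c = κ′γ, and interpret κ by a fresh clock d in w′ = w+(d↦w(c)+1). The ▷ row gives the required relations at w′−d. Apply the morphism that sends d to c.

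*(dfix).* Use induction on w(c), where c = κγ. At budget 0 the local relation is total. Otherwise the inner hypothesis relates Y(fγ) and Y(fγ′) in ▷(c,Aγ) at w−c. Applying fγ ≈ fγ′ and using Y f = f (Y f) relates them in Aγ at w−c.

*(com).* Suppose w(c) > 0, where c = κγ. Given τ : w−c → v and d in v, put w′ = w+(e↦v(d)). The premise relates (tγ) e and (tγ′) e in Aγ at w′−c. Apply the extension of τ that sends e to d.

*(cast).* The premise for p gives Aγ ≈ Bγ, so the two types have the same relation.

*(J).* The premises give aγ ≈ bγ ≈ bγ′. Hence (γ,aγ,tt) and (γ′,bγ′,pγ′) are related environments for the motive. So are (γ,bγ,pγ) and (γ′,bγ′,pγ′). The three resulting instances of C are therefore related, and the premise for u gives the conclusion. ∎

### 5.3 The standard axioms are valid

Let ‖a‖ be the result of substituting tt for all free clocks of a. Then ‖aσ‖ = ‖a‖ for every morphism σ.

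**Lemma 13.** Let w ⊨₀ A ≈ A′. If a ≈ a and b ≈ b in A at w, and ‖a‖ = ‖b‖, then a ≈ b in A at w.

*Proof.* Use induction on the derivation, checking each local relation. There is no universe row at level 0.

For N, the numerals are closed and hence equal. For Id, a nonempty relation is total. For ∀ and ▷, use the induction hypothesis directly.

For Π, let x ≈ x′. The terms a x and b x are each related to themselves, and ‖a x‖ = ‖b x‖. Hence a x ≈ b x ≈ b x′.

For Σ, first obtain a.1 ≈ b.1. The two fibres then have the same relation, and the induction hypothesis gives a.2 ≈ b.2. ∎

**Lemma 14.** Every closed Id(T,l,r) with l° = r° is valid. Every axiom of 𝒜₀ is valid.

*Proof.* The hypothesis E° ≈ E° includes l° ≈ l° and r° ≈ r°. This proves the first claim, which covers axioms 1–4.

For another axiom Γ ⊢ a = b, unfold the rows for ΠΓ. We must prove a°γ ≈ b°γ′ for the resulting related environments. Since r° ≈ r° gives b°γ ≈ b°γ′, it suffices to prove a°γ ≈ b°γ.

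- **Axiom 5.** A nonempty relation of an identity type is total.
- **Axiom 6.** At every future world, x ≈ x′ gives f x ≈ g x ≈ g x′, where the first step uses h. The same argument applies to clocks. For ▷, at every future world v with v(c) > 0, the hypothesis h says exactly that f and g are related at v−c.
- **Axiom 7.** We have ‖x c‖ = ‖x d‖, so Lemma 13 applies.
- **Axiom 8.** The hypothesis p says that two codes are related at level i. Casts are erased, so the required equations are the premises of their row, up to symmetry. In the ▷ case, the tick in the context moves us to the world of that premise. ∎

**Proof of Theorem A(4).** We show, by induction on a normal term t, that if t is typable in a context Δ of clocks, then t is canonical.

The term is not a variable or a tick application, since Δ has no term variables or ticks. The forms • and s[∘] have no typing rule.

Suppose t is an application, a clock application, a projection, rec, J or force. Its principal argument is normal and typable in Δ, or in Δ,κ in the case of force. It is therefore canonical. Inversion and injectivity of conversion show that it is an introduction form of the expected type. For ▷ these forms are λα, dfix and com; for Id they are refl and ⋆. In every case t is a redex, a contradiction.

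Suppose t = cast(A,B,u). Its arguments are canonical, so A and B are type formers. By inversion there is a proof Δ ⊢ p : Id(Uᵢ,A,B). Apply Lemma 12 to the identity environment at a world with clocks Δ. It gives A° ≈ B°.

Consequently A and B have the same head. If they are universes they have the same level, and if they are later types they have the same clock. If they are identity types, then u is refl or ⋆. Again t is a redex, a contradiction.

Now let Δ ⊢ n : N. Its normal form has type N by Lemma 4, and so is 0 or S m with Δ ⊢ m : N. By induction it is a numeral. Finally, by Lemma 12, a proof of Id(N,0,S0) in Δ would make two distinct numerals equal in 𝒟. ∎

## 6. Eliminating equality reflection

Let ⌊t⌋ be the result of deleting all casts from t, so that ⌊cast(A,B,u)⌋ = ⌊u⌋. We call t a *decoration* of ⌊t⌋. Deletion commutes with substitutions, and ⌊t⌋° = t°.

Define an extensional theory Ext on cast-free terms. It has the rules of T other than (cast) and (conv), the axioms ⌊E⌋ for E ∈ 𝒜₀, and two further rules:

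```
(reflect)  t : A;  p : Id(Uᵢ,A,B)          ⟹  t : B
(conv°)    t : A;  B type;  A° = B° in 𝒟   ⟹  t : B
```

The second rule includes unrestricted unfolding of fixed points and definitional tick irrelevance.

Let 𝒜₁ consist of 𝒜₀ and all closed types Id(T,l,r) with l° = r°. A new axiom is named by the equation together with a derivation of l° = r° in 𝒟. This family is computably indexed, and it is valid by Lemma 14. So all of Theorem A holds for T(𝒜₁).

**Theorem B, precise form.** If Γ ⊢ t : A in Ext, then Γ′ ⊢ t′ : A′ in T(𝒜₁) for some decorations Γ′, t′, A′. If Γ consists of clocks and A = N, then t′ can be chosen to reduce to the numeral t°.

*Proof.* We follow the decoration method of [14, 20]. It rests on two observations about T(𝒜₁).

(i) Let A′ and B′ be types in Γ′ with equal erasures. They lie in a common universe, and the equation Γ′ ⊢ A′ = B′ belongs to 𝒜₁. So every term of A′ can be cast to B′. This applies in particular to any two well-formed decorations of one type.

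(ii) If a well-formed type decorates a type former, strip its outer casts. By inversion, the result is a well-formed decoration that begins with that former.

Now use induction on derivations in Ext. We show that every well-formed context has a well-formed decoration, and that every typing judgement has a derivable decoration over *each* well-formed decoration of its context. Context formation follows directly from the induction hypotheses and (i).

For a rule shared with T, process the premises from left to right, decorating their contexts with the earlier choices. The induction hypothesis decorates the subject of each premise. By (i), cast that subject to the type the rule requires. This type is either determined by the earlier choices, and well formed by Lemma 3, or is obtained from (ii). Then apply the same rule. For (ax), use the original axiom of 𝒜₀.

Rule (conv°) follows from (i).

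For (reflect), (i) and (ii) give a proof of Id(V,A′,B′), where V decorates Uᵢ. Cast A′ and B′ to Uᵢ, obtaining A″ and B″. Cast the proof to Id(Uᵢ,A″,B″), and cast the decoration of t to A″. Rule (cast) now gives a decoration of t of type B″.

For the last claim, cast t′ to N by (i). It reduces to a numeral by Theorem A(4). By Lemma 10, the erasure of that numeral is t′° = t°. ∎
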